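\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\X}{\mathcal X}
\newcommand{\Hs}{\mathcal H}
\newcommand{\St}{\mathcal S}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\title{Flow lines and large deviations\\ for SLE with any number of force points}
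\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We establish a large deviation principle as $\kappa\downarrow0$ for chordal $\SLE_\kappa(\underline\rho)$ with any number of boundary force points, in the uniform topology on simple curves. The weights may be negative, and the number, positions and weights of the force points may depend on $\kappa$. The partial sums of the weights must be bounded and exceed $-2$. They may approach $-2$ at any subexponential speed, so the boundary-touching regime is included. The rate is a Dirichlet energy, which equals the driving energy on curves that avoid the boundary. For two force points at $0^\pm$ we find the rate for all bounded weights above $-2$. If a weight approaches $-2$ exponentially fast, an explicit entrance cost must be added to the energy.
\end{abstract}

\section{Introduction}

Chordal Schramm--Loewner evolution \cite{Schramm} is the random curve from $0$ to $\infty$ in the upper half-plane $\HH$ obtained by solving
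\[
 \partial_tg_t(z)=\frac2{g_t(z)-U_t},\qquad g_0(z)=z,
\]
with $U=\sqrt\kappa B$ for a Brownian motion $B$. In the variants $\SLE_\kappa(\underline\rho)$, weighted boundary points attract or repel the curve. We want these points to vary with $\kappa$, so we encode them by the partial sums of their weights. An arbitrary constant $\Lambda\ge2$ is fixed throughout.

\begin{definition}[SLE with a weight profile]
A \emph{profile} is a measurable function $W:\R\to[0,\Lambda]$. It is \emph{admissible} if it is a strictly positive step function with finitely many jumps. It then determines force points $x_j$, among which we always count $0^-$ and $0^+$, and weights $\rho_j$, by
\[
 W(x)=2+\sum_{j:\ x_j\text{ between }0\text{ and }x}\rho_j .
\]
For $0<\kappa<4$ we write $\SLE_\kappa[W]$ for the curve driven by
\[
 dU_t=\sqrt\kappa\,dB_t+\sum_j\frac{\rho_j\,dt}{U_t-V^j_t},\qquad
 dV^j_t=\frac{2\,dt}{V^j_t-U_t},\qquad U_0=0,\quad V_0^j=x_j .
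\]
\end{definition}

Positivity of $W$ means that all partial sums exceed $-2$, so the continuation threshold is never reached. The system has a solution for all time, which is unique in law and Markov, and the curve is continuous and tends to $\infty$ \cite[Theorems 1.3 and 2.2]{IG1}. Since $\kappa<4$, the curve is almost surely simple and misses any given point of $\HH$. It can touch $\R$ where $W<\kappa/2$.

Given $\kappa_n\downarrow0$, laws $\Pp_n$ on a metric space satisfy a \emph{large deviation principle} (LDP) with \emph{good rate} $J$ if $J$ has compact sublevel sets and, for all Borel sets $A$,
\[
 -\inf_{A^\circ}J\le\liminf_n\kappa_n\log\Pp_n(A)
 \le\limsup_n\kappa_n\log\Pp_n(A)\le-\inf_{\overline A}J .
\]

For SLE without force points, the rate is the Loewner energy of Wang \cite{Wang}. The LDP was proved in successively stronger topologies by Peltola--Wang \cite{PW}, Guskov \cite{Guskov} and Abuzaid--Peltola \cite{AP}. Three results with force points are closest to ours. Krusell \cite{Krusell} treats one force point of weight $\rho>-2$ away from the origin, in the Hausdorff topology. Chen--Huang--Wu \cite[Proposition 3.2]{CHW} treat finitely many fixed force points with nonnegative weights, for capacity-parametrized curves. Fan--Tu \cite{FT} use quantum wedges to treat two force points at $0^\pm$ with fixed weights above $-2$, in the Hausdorff topology.

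We prove one theorem that contains the chordal cases of these three results. It also allows arbitrary signs for the individual weights, configurations that depend on $\kappa$, and limits at the threshold $-2$. At the threshold, curves of finite rate can touch the boundary and run along it.

\subsection{Curves and topology}

Identify $\HH\cup\R\cup\{\infty\}$ with $\overline\D$ through $\chi(z)=(z-i)/(z+i)$. Let $\X$ be the set of simple curves in this closed disk from $0$ to $\infty$, modulo increasing reparametrization, with the metric
\[
 d_\X(\eta,\eta')=\inf\ \sup_{0\le t\le1}|\chi(\eta(t))-\chi(\eta'(t))|.
\]
The infimum is over parametrizations. This topology is finer than Hausdorff convergence of traces. A curve is \emph{interior} if only its endpoints lie outside $\HH$. At the other extreme, $\X$ contains the two half-lines $\R_+$ and $\R_-$.

An \emph{arc} is an element of $\X$ or a closed initial segment of one; the same formula measures distances between arcs. If $\gamma$ is an arc, each component $\Omega$ of $\HH\setminus\gamma$ borders one interval of $\R\setminus\gamma$. The exception is the unbounded component of a bounded arc, which borders two half-lines. We call the endpoints of these intervals the \emph{near} and \emph{far ends} of $\Omega$, according to their distance from $0$.

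\subsection{The curve rate}

Fix a profile $W$ and an arc $\gamma$. Let $h_\gamma$ be the bounded harmonic function on $\HH\setminus\gamma$ with boundary values
\[
 \begin{array}{ll}
 \frac\pi2W\ \text{ on }(0,\infty)\setminus\gamma,\qquad&
 \pi-\frac\pi2W\ \text{ on }(-\infty,0)\setminus\gamma,\\[3pt]
 0\ \text{ on the left side of }\gamma,&\pi\ \text{ on the right side of }\gamma .
 \end{array}
\]
For each component $\Omega$ choose a conformal map $F:\HH\to\Omega$ sending $\infty$ to the far end. Take the branch of $\arg F'$ that vanishes on the preimage of $\R\setminus\gamma$. The \emph{angle function} of $\gamma$ is
\begin{equation}\label{eq:theta}
 \theta_\gamma=\arg F'\circ F^{-1}+h_\gamma\quad\text{on }\Omega .
\end{equation}
On a smooth piece of $\gamma$, its boundary value is the tangent angle. Write $\theta_0$ for the angle function of the trivial arc, and $u_\gamma=\theta_\gamma-\theta_0$. Let $\Hs$ be the completion of $C_c^\infty(\HH)$ for $\|v\|^2=\pi^{-1}\int|\nabla v|^2$. The \emph{energy} of $\eta\in\X$ is
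\[
 I_W(\eta)=\inf\{\|v\|^2:\ v\in\Hs,\ v=u_\eta\text{ a.e. on }\HH\setminus\eta\}\in[0,\infty].
\]

\begin{theorem}\label{thm:main}
Let $\kappa_n\downarrow0$, and let admissible profiles $W_n$ converge to a profile $W$ weak-$*$ in $L^\infty(\R)$. Assume at least one of the following:
\begin{enumerate}
\item[(i)] $\kappa_n\log\min W_n\to0$;
\item[(ii)] there is no interval with endpoint $0$ on which $W=0$ a.e.
\end{enumerate}
Then the laws of $\SLE_{\kappa_n}[W_n]$ satisfy an LDP on $(\X,d_\X)$ with good rate $I_W$.
\end{theorem}

Condition (i) holds for every fixed admissible profile. Every sequence of profiles has a weak-$*$ convergent subsequence, and every profile occurs as a limit.

For a step profile, put $b_t=\sum_j\rho_j/(U_t-V_t^j)$. Formula \eqref{eq:drift} extends this drift to all profiles.

\begin{theorem}\label{thm:driving}
For every profile $W$ and every interior curve $\eta$, with total capacity $T\le\infty$,
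\begin{equation}\label{eq:driving}
 I_W(\eta)=\frac12\int_0^T(\dot U_t-b_t)^2\,dt ,
\end{equation}
where the right side is infinite unless $U$ is locally absolutely continuous on $(0,T)$. If $\operatorname{ess\,inf}W>0$, then all curves of finite energy are interior and have $T=\infty$. In that case the LDP of Theorem~\ref{thm:main} also holds for capacity-parametrized curves, with the metric $\sup_{t\ge0}|\chi(\eta(t))-\chi(\eta'(t))|$.
\end{theorem}

For two fixed force points at $0^\pm$, the integral \eqref{eq:driving} equals the sum of wedge energies of Fan--Tu \cite[Theorem 7.1]{FT}, and their LDP follows by contraction. For this family we can also dispense with (i) and (ii). The rate then changes.

\begin{theorem}\label{thm:two}
Let $W_n$ equal a constant $W_n^-\in(0,\Lambda]$ on $(-\infty,0)$ and a constant $W_n^+\in(0,\Lambda]$ on $(0,\infty)$. Suppose that $W_n\to W$ and that
\[
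 \lambda=\lim_n\kappa_n\log\frac1{\min(W_n^-,W_n^+)},\qquad
 \lambda_\pm=\lim_n\kappa_n\log\frac{W_n^-+W_n^+}{W_n^\mp}
\]
exist in $[0,\infty]$, as they always do along a subsequence. Then the laws of $\SLE_{\kappa_n}(W_n^--2;W_n^+-2)$ satisfy an LDP on $(\X,d_\X)$ with good rate
\[
 J(\eta)=\begin{cases}I_W(\eta)+\lambda,&\eta\notin\{\R_+,\R_-\},\\
 I_W(\eta)+\lambda_\pm,&\eta=\R_\pm .\end{cases}
\]
\end{theorem}

Thus the energy is the rate for this family exactly when (i) holds. For example, $\SLE_\kappa(0;-2+\kappa/4)$ has rate $I_W$. For $\SLE_\kappa(0;-2+e^{-1/\kappa})$ the limiting profile is the same, but every curve other than $\R_+$ costs one more unit. This entrance cost is paid once, however often the curve returns to the boundary.

We do not treat unbounded weights or processes stopped at the continuation threshold. For general profiles that violate both (i) and (ii), we obtain only the bounds $I_W\le J\le I_W+\lambda$ on subsequential rates, with $\lambda$ as in \eqref{eq:lambda}.

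\subsection{Proof strategy}

The proof uses neither quantum surfaces nor an earlier LDP for SLE.

\begin{enumerate}
\item \textbf{Exponential tightness.} We bound the probability that the curve returns to a small disk, uniformly over admissible profiles. The argument follows the unforced crossings of Kemppainen--Smirnov \cite{KS} and the sums over crosscuts of Field--Lawler \cite{FL}. Powell--Wu \cite{PoW} used such crossings for general boundary data at $\kappa=4$. As in \cite{FT}, it then remains to identify a subsequential rate $J$.

\item \textbf{The bound $J\ge I_W$.} Up to a small correction, $u_\gamma$ is the martingale of the SLE/free field coupling \cite{Dub,IG1}, whose bracket is given by Hadamard's formula \cite{IK}. Its exponential martingales produce the dual form of the energy.

\item \textbf{Deformation of flow lines.} We view a curve of finite energy as a flow line of $e^{i(\theta_0+v)}$ with $v\in\Hs$, following the viewpoint of Viklund--Wang \cite{VW} and the projections of \cite[Section 7]{FT}. One field can have many flow lines. We show that passing from one to another, or pushing one off the boundary, costs arbitrarily little.

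\item \textbf{The bound $J\le I_W+\lambda$.} A change of measure produces some flow line of $v$, and the previous step transfers the estimate to the prescribed curve. This fails if the flow line starts along the real axis. A moment estimate then gives the cost of leaving the axis.
\end{enumerate}

\section{Angle functions and flow lines}

\subsection{Loewner data and Dirichlet projections}

We use standard facts on conformal maps and hulls from \cite{Lawler,Pom}. For a bounded arc $\gamma$, let $g(z)=z+2t/z+\cdots$ map the unbounded component $D_\gamma$ onto $\HH$. The \emph{capacity} $t$ is continuous in $\gamma$, and it increases strictly along subarcs in $\HH$. Let $U$ be the image of the tip. Let $(-\infty,V^-)$ and $(V^+,\infty)$ be the images of the two half-lines bordering $D_\gamma$. Put
\[
 f=g-U,\quad L=U-V^-,\quad R=V^+-U,\quad S=L+R,\quad q=R/S,\quad N=q(1-q).
\]
The \emph{evolved profile} $W_\gamma$ equals $2$ on $[-L,R]$ and $W\circ f^{-1}$ elsewhere. When $LR>0$, the drift is
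\begin{equation}\label{eq:drift}
 b=-\int_\R\sgn(y)\frac{W_\gamma(y)-2}{y^2}\,dy=\frac{w^--2}L-\frac{w^+-2}R .
\end{equation}
Here $w^+=R\int_R^\infty W_\gamma(y)y^{-2}dy$ and its mirror image $w^-$ are averages of $W$. At a stopping time of $\SLE_\kappa[W]$, the image of the future under $f$ is an $\SLE_\kappa[W_\gamma]$.

For open $O\subset\HH$, let $\Hs(O)$ be the closure of $C_c^\infty(O)$ in $\Hs$. For any arc $\gamma$, let $P_\gamma$ be the orthogonal projection onto $\Hs(\HH\setminus\gamma)^\perp$. With Green functions normalized by $G\sim-\log|z-z'|$, set $k_\gamma=\frac12(G_\HH-G_{\HH\setminus\gamma})$. For $z\in\HH\setminus\gamma$, the function $k_\gamma(\cdot,z)$ lies in the range of $P_\gamma$, and
\[
 P_\gamma v(z)=\langle v,k_\gamma(\cdot,z)\rangle .
\]

\begin{definition}[Flow line]
An arc $\gamma$ is a \emph{flow line} of $v\in\Hs$ if $P_\gamma v=u_\gamma$ on $\HH\setminus\gamma$.
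\end{definition}

This property is unchanged when an element of $\Hs(\HH\setminus\gamma)$ is added to $v$. A function of $\Hs$ that is harmonic off $\eta$ is fixed by $P_\eta$. Together with the Riesz representation theorem, this gives
\begin{equation}\label{eq:dual}
 I_W(\eta)=\min\{\|v\|^2:\eta\text{ is a flow line of }v\}
 =\sup_\mu\{2u_\eta(\mu)-k_\eta(\mu,\mu)\}.
\end{equation}
The supremum is over finitely supported signed measures on $\HH\setminus\eta$, and $u_\eta(\mu)$, $k_\eta(\mu,\mu)$ denote integrals.

The next lemma is proved in Appendix~\ref{app:cont}.

\begin{lemma}[Continuity]\label{lem:cont}
Let $\eta\in\X$, let $z,z'\in\HH\setminus\eta$, and let $W_n\to W$ weak-$*$.
\begin{enumerate}
\item[(a)] The quantities $u_{\eta[0,t]}(z)$ and $k_{\eta[0,t]}(z,z')$, and the harmonic measure from $z$ of each side of $\eta[0,t]$, are continuous in the parameter $t\in[0,1]$.
\item[(b)] If $\eta_n\to\eta$, then $u_{\eta_n}(z)$, computed with $W_n$, tends to $u_\eta(z)$. Also $k_{\eta_n}(z,z')\to k_\eta(z,z')$, and $P_{\eta_n}v(z)\to P_\eta v(z)$ for all $v\in\Hs$.
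\item[(c)] If arcs $\gamma_n$ converge to an arc $\gamma$ with tip in $\HH$, then $U$ and $V^\pm$ converge, and $(W_n)_{\gamma_n}\to W_\gamma$ weak-$*$.
\end{enumerate}
\end{lemma}

\subsection{Locality of the flow line property}

A function on a simply connected domain \emph{vanishes at a prime end} if its pullback to $\D$ is $H^1$, with zero trace, near the corresponding boundary point. By Schwarz reflection, any local conformal chart may be used instead. For a harmonic function, this is the same as extending continuously by zero to a boundary interval.

\begin{lemma}[Local criterion]\label{lem:local}
An arc $\gamma$ is a flow line of $v$ if and only if, in each component of $\HH\setminus\gamma$, the function $v-u_\gamma$ vanishes at all but finitely many prime ends. At points of $\R\setminus\gamma$ it always vanishes.
\end{lemma}
\begin{proof}
The function $v-P_\gamma v$ lies in $\Hs(\HH\setminus\gamma)$, so it vanishes at every prime end. This gives necessity. Conversely, under the stated condition the harmonic function $P_\gamma v-u_\gamma$ vanishes at all but finitely many prime ends. Lemma~\ref{lem:remove} removes the exceptions, and the maximum principle shows that the function is zero. Finally, near a point of $\R\setminus\gamma$, the function $u_\gamma$ is bounded and harmonic with boundary values zero a.e.
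\end{proof}

\begin{lemma}[Consistency of angles]\label{lem:angles}\leavevmode
\begin{enumerate}
\item[(a)] Suppose that two arcs share an initial segment, or that two curves of $\X$ share a final segment. Then the difference of their angle functions vanishes on the sides of that segment, away from its endpoints and from the ends of components.
\item[(b)] On an open analytic subarc of $\gamma$ in $\HH$, the function $\theta_\gamma$ has the same boundary values from both sides.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $F,\widetilde F$ be the maps \eqref{eq:theta} for the two components at the given prime end. For a common initial segment, these components share a boundary arc that starts in $\R$, passes the near end, and follows the segment beyond the prime end. On its preimage, $\varphi=\widetilde F^{-1}\circ F$ is real and increasing, hence analytic with $\varphi'>0$. The function $\arg F'-\arg\widetilde F'\circ\varphi$ is a branch of $\arg\varphi'$. It is zero on the part corresponding to $\R$, hence on the whole interval. The functions $h$ have equal boundary values on the segment, so the claim follows. For a common final segment, pass through the far end instead, where $\varphi(\zeta)=c\zeta+O(1)$ with $c>0$.

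(b) Both boundary values are continuous branches of the tangent angle, so their difference is constant. By (a) we may stop $\gamma$ on the analytic subarc. Normalize the map $F$ onto $D_\gamma$ so that $0$ goes to the tip. Straightening the subarc and reflecting shows that $F$ is analytic at $0$ and that $F'$ has a simple zero there. Both $\arg F'(\zeta)-\arg\zeta$ and $h_\gamma(F(\zeta))+\arg\zeta$ are therefore continuous at $0$. Their sum is $\theta_\gamma\circ F$, so the constant is zero.
\end{proof}

\begin{corollary}\label{cor:flow}
Let $\gamma$ and $\eta\in\X$ be flow lines of $v$.
\begin{enumerate}
\item[(a)] Every initial segment of $\gamma$ is a flow line of $v$. So is every curve of $\X$ made of an initial segment of $\gamma$ and a final segment of $\eta$.
\item[(b)] If $\gamma$ begins with a real segment, then $W=0$ a.e.\ on that segment.
\end{enumerate}
\end{corollary}
\begin{proof}
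Part (a) follows from the two lemmas. For a real segment $\gamma$ we have $P_\gamma=0$, so $u_\gamma=0$. But the boundary values of $u_\gamma$ on the segment are $\pm\pi W/2$.
\end{proof}

\subsection{Evolution of the angle function}

We now index arcs by capacity, either along an SLE curve or along a subarc in $\HH$ of a deterministic curve. Put $p_t(z)=-\Ima(1/f_t(z))$, and $p_t(z)=0$ once $z$ is cut off from $\infty$. Differentiating the Green function gives Hadamard's formula
\begin{equation}\label{eq:hadamard}
 dk_t(z,z')=2p_t(z)p_t(z')\,dt .
\end{equation}
By Lemma~\ref{lem:cont}(a), there is no jump when a point is cut off. For a step profile, comparison of boundary values in the unbounded component gives
\[
 \theta_t=\text{const}-\arg g_t'-\arg f_t-\tfrac12\textstyle\sum_j\rho_j\arg(g_t-V_t^j).
\]
Since $\partial_t\log(g_t-V^j_t)=2/(f_t\,(U_t-V_t^j))$, we obtain
\begin{equation}\label{eq:dtheta}
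 d(\theta_t+\arg f_t+\arg g_t')=p_tb_t\,dt .
\end{equation}
Along subarcs in $\HH$ this extends to all profiles by bounded a.e.\ approximation. If $U$ is absolutely continuous, then $d\log(f_tg_t')=-dU_t/f_t$, so
\begin{equation}\label{eq:du}
 \partial_tu_t(z)=-p_t(z)(\dot U_t-b_t).
\end{equation}
For SLE, It\^o's formula gives instead
\begin{equation}\label{eq:M}
 M_t(z):=-\int_0^tp_r(z)(dU_r-b_r\,dr)=u_t(z)+\frac\kappa4\arg g_t'(z)
 =\Bigl(1-\frac\kappa4\Bigr)u_t(z)+O(\kappa).
\end{equation}
The error is uniform, because $\arg g_t'=h_t-\theta_0-u_t$ and $h_t,\theta_0$ are bounded in terms of $\Lambda$. By Lemma~\ref{lem:cont}(a), the last expression for $M_t$ remains valid for all $t\le\infty$. In both settings, the Loewner equation and \eqref{eq:drift} give
\begin{equation}\label{eq:dq}
 d\log S=\frac{2\,dt}{LR},\qquad
 dq=\frac{w^+(1-q)-w^-q}{LR}\,dt-\frac{dU-b\,dt}S .
\end{equation}

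\begin{lemma}[Driving energy of a subarc]\label{lem:energy}
Suppose that $I_W(\eta)<\infty$ and that a closed subarc of $\eta$, running from capacity $t_0$ to capacity $T$, lies in $\HH$. Then $U$ is absolutely continuous along it, and $\frac12\int_{t_0}^T(\dot U-b)^2dt\le I_W(\eta)$.
\end{lemma}
\begin{proof}
Take an optimal $v$ in \eqref{eq:dual}, and fix $z\notin\eta$ not cut off by time $T$. Corollary~\ref{cor:flow} gives $u_t=P_tv$. The projections increase. With $a(t)=\|P_tv\|^2$, Cauchy--Schwarz and \eqref{eq:hadamard} give
\[
 |u_{t'}(z)-u_t(z)|^2\le(a(t')-a(t))\cdot2\int_t^{t'}p_r(z)^2\,dr .
\]
Thus $u_t(z)$ is absolutely continuous, and by \eqref{eq:dtheta} so is $\arg f_t(z)$. As in \cite{FT}, the same follows for $U_t=\Rea g_t(z)-\Ima g_t(z)\cot\arg f_t(z)$. Now \eqref{eq:du} and the display give $(\dot U-b)^2\le2a'$ a.e.
\end{proof}

\section{Return estimates and exponential tightness}

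In this section $\eta$ is an $\SLE_\kappa[W]$ with $W$ admissible and $\kappa\le\kappa_0$. The constants $\kappa_0\le1/16$ and $C$ depend only on $\Lambda$. The curve may approach the real line at little cost. We show that it is expensive for the curve to approach its own past, where the evolved profile equals $2$.

\begin{lemma}[Boundary estimate]\label{lem:boundary}
If $W=2$ on $(0,x)$, then $\Pp\{\eta\text{ meets }B(x,\eps x)\}\le(C\eps)^{1/\kappa}$ for all $\eps>0$.
\end{lemma}
\begin{proof}
Scale so that $x=1$. Let $X_t=f_t(1)$, and let $T$ be its first zero. Before $T$ the evolved profile is $2$ on $(-L,X)$. So \eqref{eq:dq} holds with $X$ in place of $R$, and in this proof we put $S=L+X$ and $q=X/S$. The drift of $q$ is at least $-\Lambda q/(LX)$.

Choose a smooth function $H$ on $(0,1]$ with $H=0$ for $q\ge1/(2\Lambda+1)$, with $0\le-qH'\le1$, and with $-qH'=1$ near $0$. Then $|q^2H''|\le C$ and $H\ge\log(1/q)-C$. Set
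\[
 A_t=\exp\Bigl(-\frac32\int_0^t\frac{dr}{X_r^2}\Bigr),\qquad
 Y_t=H(q_t)+\log\frac{A_t}{S_t}\ge\log\frac{A_t}{X_t}-C .
\]
We have $Y_0=0$. Where $H'\ne0$ we have $X/L\le1/(2\Lambda)$. Since $S$ increases, the drift of $Y$ is at most $(\frac12+C\kappa-\frac32)X^{-2}\le-\frac12X^{-2}$. Also $d\langle Y\rangle\le\kappa X^{-2}dt$. Hence $e^{Y/\kappa}$ is a positive local supermartingale. Outside an event of probability at most $(C\eps)^{1/\kappa}$, we therefore have $\eps A_t<X_t/4$ for all $t<T$.

Assume this inequality, and let $z\in B(1,\eps)\cap\overline\HH$. As long as $|f_t(z)-X_t|\le X_t/4$,
\[
 \partial_t\log|f_t(z)-X_t|=-\Rea\frac2{X_tf_t(z)}\le-\frac3{2X_t^2}.
\]
By continuity, $|f_t(z)-X_t|\le\eps A_t<X_t/4$ for all $t<T$. So $\eta$ avoids the half-disk up to time $T$. If $T<\infty$, the whole half-disk is cut off at $T$ together with the point $1$, and it is never visited.
\end{proof}

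For the rest of the section we work in $\D$, so that $\eta$ runs from $-1$ to the target $1$. Fix $z\in\overline\D$ and write $C_r=\partial B(z,r)$ for $r<1$. At a stopping time $\tau$, the tip and the target divide the prime ends of the remaining domain $D_\tau$ into a left and a right boundary arc. A component $\xi$ of $C_r\cap D_\tau$ is \emph{shielded by $C_{r'}$} if, for one of these two boundary arcs, every path in $D_\tau$ from $\xi$ to that boundary arc meets $C_{r'}$.

\begin{lemma}[Shielded crosscuts]\label{lem:shield}
Let $\varrho=\min(r/r',r'/r)$. On the event that $\eta[0,\tau]$ meets $\overline{B(z,r)}$, the conditional probability that $\eta$ later meets the closure of a component of $C_r\cap D_\tau$ shielded by $C_{r'}$ is at most $(C\varrho)^{1/(2\kappa)}$.
\end{lemma}
\begin{proof}
We may assume that $\varrho$ is small. Let $\xi$ be shielded from, say, the left boundary arc, and let $\alpha$ be its angular length. After an inversion if necessary, and a scaling, $\xi$ lies in a disk of radius $\alpha\varrho$ whose center is at distance at least $1/2$ from $C_{r'}$. So the extremal distance in $D_\tau$ from $\xi$ to the left boundary arc is at least $(2\pi)^{-1}\log(1/(2\alpha\varrho))$.

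One endpoint of $\xi$ lies on $\eta[0,\tau]$. Otherwise $\xi=C_r\cap\D$ would separate $\eta[0,\tau]$ from the target, and it would end on both boundary arcs. Mapping out, we obtain a crosscut of $\HH$ with an endpoint $x\in(0,R_\tau]$. Let $\eps x$ be its maximal distance from $x$. By reflection and Teichm\"uller's theorem \cite[Chapter 4]{Ahlfors}, its extremal distance in $\HH$ from $(-\infty,0)$ is at most $\pi^{-1}\log(16(1+1/\eps))$. Comparing the two bounds gives $\eps\le C\sqrt{\alpha\varrho}$.

The evolved profile is $2$ on $(0,x)$. By Lemma~\ref{lem:boundary}, the conditional probability of meeting $\overline\xi$ is at most $(C\alpha\varrho)^{1/(2\kappa)}$. Sum over $\xi$, using $\sum\alpha\le2\pi$ and $1/(2\kappa)\ge1$.
\end{proof}

\begin{proposition}[Return estimate]\label{prop:return}
For $r_1<r_2<1$, the probability that $\eta$ visits $\overline{B(z,r_1)}$, then $C_{r_2}$, and then $\overline{B(z,r_1)}$ again is at most $(Cr_1/r_2)^{1/(4\kappa)}$.
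\end{proposition}
\begin{proof}
Assume that $r_1/r_2$ is small. Choose $r\in[\sqrt{r_1r_2},2\sqrt{r_1r_2}]$ so that the target is not on $C_r$. We use the following observation. If a component of $D_t\setminus C_r$ is disjoint from some crosscut joining the tip to the target, then every circular crosscut in that component is shielded by $C_r$.

Let $\tau$ be the hitting time of $\overline{B(z,r_1)}$. We may assume that $B(z,r_1)\cap\D\subset D_\tau$, since otherwise no return is possible. Let $O$ be the component of $D_\tau\cap B(z,r)$ containing this set. The tip is accessible from $O$, and $C_{r_1}\cap D_\tau\subset O$.

If $O$ contains a neighborhood in $\D$ of the target, put $D'=D_\tau$ and $\sigma=\infty$. Otherwise a crosscut $\xi_*\subset C_r\cap\partial O$ separates $O$ from the target: take the one through the last point of $\overline O$ on a path from $O$ to the target. Let $D'\supset O$ and $D''$ be the components of $D_\tau\setminus\xi_*$. Let $\sigma$ be the first time after $\tau$ at which $\eta$ meets $\overline{\xi_*}$.

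At time $\tau$, the tip can be joined to the target within $O$ in the first case, and within $O\cup\xi_*\cup D''$ in the second. So all components of $C_{r_2}\cap D'$ are shielded by $C_r$. At time $\sigma<\infty$, the tip can be joined to the target within $D''$. So all components of $C_{r_1}\cap D_\sigma$ are shielded by $C_r$. On the event in question, $\eta$ either meets $C_{r_2}$ during $(\tau,\sigma)$ or meets $C_{r_1}$ after $\sigma$. Apply Lemma~\ref{lem:shield} at $\tau$ and at $\sigma$.
\end{proof}

\begin{corollary}[Exponential tightness]\label{cor:tight}
For each $a>0$ there is a compact set $\mathcal K\subset\X$ with $\Pp\{\eta\notin\mathcal K\}\le e^{-a/\kappa}$ for all admissible $W$ and all $\kappa\le\kappa_0$.
\end{corollary}
\begin{proof}
Given $r_j>0$, let $\mathcal K$ consist of the curves for which
\begin{equation}\label{eq:simple}
 |\eta(t)-\eta(t')|<r_j\ \Longrightarrow\ \diam\eta[t,t']\le2^{1-j}\qquad(j\ge1).
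\end{equation}
Apply Proposition~\ref{prop:return} at the points of an $r_j$-net. The $j$th condition fails with probability at most
\[
 Cr_j^{-2}(C2^jr_j)^{1/(4\kappa)}\le(C2^j\sqrt{r_j})^{1/(4\kappa)} .
\]
For small $r_j$ this is at most $e^{-(a+j)/\kappa}$, and we sum over $j$.

Cut a curve of $\mathcal K$ into successive pieces of diameter $2^{2-j}$. The cut points are $r_j$-separated, so their number is bounded. This gives precompactness among continuous curves \cite{AB}. A limit also satisfies \eqref{eq:simple}. It is therefore constant between any two times at which it takes the same value, so it belongs to $\X$.
\end{proof}

\section{Deformation of flow lines}

This section is deterministic, and the profile is arbitrary. Both of our deformations insert a graph drawn in the strip $\St=\R\times(0,\pi)$.

Let $\gamma$ and $\eta\in\X$ be flow lines of $v$, possibly equal. Let $\Phi$ map $\St$ conformally onto a Jordan domain $O\subset\HH\setminus(\gamma\cup\eta)$. Subtracting from $v$ its projection onto $\Hs(O)$ preserves both flow lines and does not increase the norm. We therefore assume that $v$ is harmonic in $O$, and define the harmonic function
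\[
 \Xi=(\theta_0+v)\circ\Phi-\arg\Phi' .
\]
Let $y\in C^3(\R)$ be analytic with values in $(0,\pi)$ on an interval $(x_0,x_1)$, and take values in $\{0,\pi\}$ elsewhere.

\begin{lemma}[Inserting a graph]\label{lem:graph}
Suppose that $\Phi$ maps a boundary interval around $x_0+iy(x_0)$ into $\gamma$, and one around $x_1+iy(x_1)$ into $\eta$, preserving directions. Suppose that following $\gamma$, then the image of the graph over $[x_0,x_1]$, and then $\eta$ gives a curve $\widetilde\eta\in\X$. Then, for one branch of $\arg\Phi'$, the function $\Xi$ vanishes on both intervals. With $a=y(\pi-y)/\pi$ and $\alpha(x)=\arctan y'(x)-\Xi(x+iy(x))$,
\begin{equation}\label{eq:graph}
 I_W(\widetilde\eta)\le\|v\|^2+C\int_{x_0}^{x_1}\Bigl(\frac{(1+y'^2)\alpha^2}a+a\alpha'^2\Bigr)dx ,
\end{equation}
where $C$ is universal.
\end{lemma}
\begin{proof}
On the two intervals, $\theta_0+v$ has the boundary values of $\theta_\gamma$ and of $\theta_\eta$, respectively. Reflecting $F^{-1}\circ\Phi$ in \eqref{eq:theta} shows that $\Xi$ has constant boundary values $c_0,c_1\in2\pi\mathbb Z$ there.

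Apply the same argument to $\widetilde\eta$, with the Kellogg--Warschawski theorem in place of reflection. On each side of the open graph, $\theta_{\widetilde\eta}\circ\Phi-\arg\Phi'$ has boundary values $\arctan y'$ plus a constant. On the side that remains in $\St$ beyond $x_i$, this holds across $x_i$. Lemma~\ref{lem:angles}(a) then identifies the constant on that side as $c_i$. By Lemma~\ref{lem:angles}(b), the two sides have the same constant. So $c_0=c_1$, and we choose the branch that makes both zero.

Assume that the integral is finite. Fix $\omega\in C_c^\infty(-1,1)$ with $\omega(0)=1$, and put
\[
 \psi(x+it)=\alpha(x)\,\omega\Bigl(\frac{t-y(x)}{a(x)}\Bigr)\quad(x_0<x<x_1),\qquad\psi=0\text{ elsewhere}.
\]
This function is continuous on $\overline\St$ and zero on $\partial\St$. As $|a'|\le|y'|$, its Dirichlet integral is at most a constant times the integral in \eqref{eq:graph}. Hence $\psi\circ\Phi^{-1}\in\Hs(O)$.

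Set $\widetilde v=v+\psi\circ\Phi^{-1}$. On both sides of the inserted piece, $\theta_0+\widetilde v=\theta_{\widetilde\eta}$. On the rest of $\widetilde\eta$, Lemma~\ref{lem:angles}(a) shows that $\widetilde v-u_{\widetilde\eta}$ vanishes, with finitely many exceptions in each component. By Lemma~\ref{lem:local}, $\widetilde\eta$ is a flow line of $\widetilde v$. Since $v\perp\Hs(O)$, the bound follows.
\end{proof}

\begin{lemma}[Pushing off the boundary]\label{lem:push}
Let $\eta\in\X$ have finite energy and be parametrized by $[0,1]$. Let $t_0<t_1<1$ with $\eta(t_0)\in\HH$. For each $\delta>0$ there is $\widetilde\eta\in\X$, uniformly within $\delta$ of $\eta$ and equal to it on $[0,t_0]$, such that $\widetilde\eta[t_0,t_1]\subset\HH$ and $I_W(\widetilde\eta)\le I_W(\eta)+\delta$.
\end{lemma}
\begin{proof}
The real points of $\eta[t_0,t_1]$ can be covered by the interiors of finitely many disjoint closed subarcs of $\eta(t_0,1)$, each of which misses $\R_-$ or $\R_+$. It suffices to move one such open subarc into $\HH$. Suppose that the subarc misses $\R_-$; the other case is symmetric.

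The subarc lies on the boundary of a single component $O$ to the left of $\eta$. Choose $\Phi:\St\to O$ sending $-\infty,+\infty$ to the near and far ends, so that the subarc is $\Phi([x_0,x_1])$. Apply Lemma~\ref{lem:graph} with $\gamma=\eta$, an optimal $v$, and $y=\eps(x-x_0)^4(x_1-x)^4$ on $[x_0,x_1]$. Near this interval $\Xi$ is Lipschitz and vanishes on the real line. So $|\alpha|\le|y'|+O(y)$ and $\alpha'=O(1)$. The integral in \eqref{eq:graph} is $O(\int(y'^2/y+y))=O(\eps)$. Let $\eps\to0$.
\end{proof}

\begin{lemma}[Joining two flow lines]\label{lem:join}
Let a nontrivial arc $\gamma$ and a curve $\eta\in\X$ be flow lines of $v$. For each $\delta>0$ there is $\widetilde\eta\in\X$ that shares a nontrivial initial segment with $\gamma$ and satisfies $d_\X(\widetilde\eta,\eta)\le\delta$ and $I_W(\widetilde\eta)\le\|v\|^2+\delta$.
\end{lemma}
\begin{proof}
Suppose first that there are common points $\eta(t)\ne0$ arbitrarily close to $0$. Follow $\gamma$ until it first meets the part of $\eta$ from time $t$ on, and then follow $\eta$. The result is simple, and it is a flow line of $v$ by Corollary~\ref{cor:flow}. Since both arcs are injective, it tends to $\eta$ as the common point tends to $0$.

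Otherwise shorten $\gamma$ so that $\gamma\cap\eta=\{0\}$. Then $\gamma$ lies in the closure of one component of $\HH\setminus\eta$, say on the right. Identify that component with a half-plane, so that $0$ is fixed and $\eta$ becomes the negative axis. Stop $\gamma$ on a small semicircle about $0$, and join its tip to the negative axis along that semicircle. This cuts off a Jordan domain $O$ between $\gamma$ and $\eta$. Choose $\Phi:\St\to O$ with $\Phi(-\infty)=0$. Near $-\infty$, the lower line goes into $\gamma$ and the upper line into $\eta$.

Let $y_*$ increase from $0$ to $\pi$ on $[0,1]$, with derivative proportional to $x^3(1-x)^3$. Apply Lemma~\ref{lem:graph} to $y(x)=y_*((x-x_0)/\ell)$, with $\ell\ge1$ fixed and $x_0\to-\infty$. The curves $\widetilde\eta$ tend to $\eta$. The function $\Xi$ vanishes on both lines near $-\infty$. By Lemma~\ref{lem:remove} in the coordinate $e^{x+it}$, its gradient tends to zero as $x\to-\infty$, uniformly in $t\in[0,\pi]$. Hence $|\alpha|\le|y'|+o(1)a$ and $|\alpha'|\le|y''|+o(1)$. The integral in \eqref{eq:graph} is at most
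\[
 C\int(y'^2/a+y''^2)\,dx+o(1)\le C/\ell+o(1).
\]
Choose $\ell$ large and then $x_0$ very negative.
\end{proof}

\section{Large deviations for the curve}\label{sec:ldp}

Let $\kappa_n\downarrow0$, let admissible $W_n$ converge weak-$*$ to $W$, and let $\Pp_n$ be the law of $\SLE_{\kappa_n}[W_n]$. We do not yet assume (i) or (ii). Put
\begin{equation}\label{eq:lambda}
 m_n=\min W_n,\qquad\lambda=\limsup_n\kappa_n\log(1/m_n)\in[0,\infty].
\end{equation}
By Corollary~\ref{cor:tight} and \cite[Lemma 4.1.23]{DZ}, every subsequence has a further subsequence satisfying an LDP with some good rate $J$. We pass to such a subsequence, and it suffices to identify $J$. For a bounded arc $\gamma$, let $J(\gamma)$ be the infimum of $J$ over its extensions in $\X$. We often omit the index $n$.

\begin{lemma}[Selection and change of measure]\label{lem:tools}\leavevmode
\begin{enumerate}
\item[(a)] If $\liminf\kappa_n\log\Pp_n(E_n)\ge-a>-\infty$, then along a subsequence there are curves $\eta_n\in E_n$ converging to some $\eta\in\X$ with $J(\eta)\le a$.
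\item[(b)] Let $e$ be progressively measurable with $\frac12\int_0^\infty e^2dt\le a$. Let $\Qq$ be the equivalent measure under which $dU=\sqrt\kappa\,d\widetilde B+(b+e)\,dt$ for a Brownian motion $\widetilde B$. If $\Qq(E)\ge1/2$, then $\Pp(E)\ge\frac14\exp(-a/\kappa-\sqrt{8a/\kappa})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By the LDP upper bound and goodness, each of the decreasing closed sets $\overline{\bigcup_{n\ge j}E_n}$ meets the compact set $\{J\le a\}$. So does their intersection.

(b) We have $\log(d\Pp/d\Qq)\ge-a/\kappa-\kappa^{-1/2}\int e\,d\widetilde B$. The last term has variance at most $2a/\kappa$ under $\Qq$. Use Chebyshev's inequality.
\end{proof}

\subsection{Upper bounds on probabilities}

\begin{proposition}\label{prop:upper}
We have $J\ge I_W$ on $\X$.
\end{proposition}
\begin{proof}
Fix $\eta$, a measure $\mu$ as in \eqref{eq:dual}, and $\delta>0$. By \eqref{eq:hadamard} and \eqref{eq:M}, $\langle M(\mu)\rangle_t=\kappa k_t(\mu,\mu)/2$. Hence
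\[
 \mathcal E_t=\exp\bigl(\kappa^{-1}[2M_t(\mu)-k_t(\mu,\mu)]\bigr)
\]
is a positive local martingale, and $\E\mathcal E_\infty\le1$. By \eqref{eq:M} and Lemma~\ref{lem:cont}(b), there is a neighborhood $\mathcal O$ of $\eta$ on which, for large $n$,
\begin{equation}\label{eq:nbhd}
 \kappa\log\mathcal E_\infty\ge2u_\eta(\mu)-k_\eta(\mu,\mu)-\delta .
\end{equation}
By Markov's inequality and the LDP lower bound for $\mathcal O$, $J(\eta)$ is at least the right side. Now use \eqref{eq:dual}.
\end{proof}

\subsection{Reaching and continuing flow lines}

\begin{lemma}[Some flow line is reached]\label{lem:reach}
Every $v\in\Hs$ has a flow line $\gamma\in\X$ with $J(\gamma)\le\|v\|^2$.
\end{lemma}
\begin{proof}
By goodness of $J$, Lemma~\ref{lem:cont}(b), and the bound $|P_\gamma v(z)|^2\le k_\gamma(z,z)\|v\|^2$, the set of $v$ with this property is closed. So we may take $v\in C_c^\infty(\HH)$. Put $\phi=-\Delta v/\pi$ and $e_t=-2\int_\HH p_t\phi$. The random curve $\eta$ has zero area, so \eqref{eq:hadamard} gives
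\[
 -\int_0^\infty p_t(z)e_t\,dt=\int_\HH k_\eta(\cdot,z)\phi=P_\eta v(z),\qquad
 \frac12\int_0^\infty e_t^2\,dt=\|P_\eta v\|^2\le\|v\|^2 .
\]
Under the corresponding measure $\Qq$, the difference $M_\infty(z)-P_\eta v(z)$ is the final value of a local martingale with total bracket $\kappa k_\eta(z,z)/2$.

Let $(z_j)$ be dense in $\HH$. Let $E_n$ be the event that, for each $j\le1/\delta_n$, either $k_\eta(z_j,z_j)>1/\delta_n$ or $|M_\infty(z_j)-P_\eta v(z_j)|\le\delta_n$. If $\delta_n\to0$ slowly, then $\Qq(E_n)\to1$. Lemma~\ref{lem:tools} gives a limit $\gamma$ of curves in $E_n$ with $J(\gamma)\le\|v\|^2$. By \eqref{eq:M} and Lemma~\ref{lem:cont}(b), $u_\gamma=P_\gamma v$ at every $z_j\notin\gamma$, hence on all of $\HH\setminus\gamma$.
\end{proof}

\begin{lemma}[Continuation from a tip in $\HH$]\label{lem:continue}
If the tip of $\gamma$ lies in $\HH$ and $\eta\in\X$ extends $\gamma$, then $J(\eta)\le J(\gamma)+I_W(\eta)$.
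\end{lemma}
\begin{proof}
Assume that the right side is finite.

\emph{1. Continuations inside $\HH$.} Let $\gamma'\supset\gamma$ be a bounded initial segment of $\eta$ with $\gamma'\setminus\gamma\subset\HH$. We show that $J(\gamma')\le J(\gamma)+I_W(\eta)$. Let $t_0<T$ be the two capacities. Write $U,b$ for the data of $\eta$, and $U^n,b^n$ for those of the random curve.

Let $A_\delta$ be the event that the random curve stopped at capacity $t_0$ is within $\delta$ of $\gamma$. Along any extension of $\gamma$, capacity increases strictly near the tip of $\gamma$. So $A_\delta$ holds in a neighborhood of that extension, and $\liminf\kappa\log\Pp(A_\delta)\ge-J(\gamma)$. Let $\sigma$ be the first time after $t_0$ at which $U^n-U$ differs by $\delta$ from its value at $t_0$.

We claim that on $A_\delta$, $\sup_{[t_0,\sigma\wedge T]}|b^n-b|$ is bounded by a deterministic quantity that tends to zero as $n\to\infty$ and $\delta\to0$. Indeed, with $\varphi_t=f_t\circ f_{t_0}^{-1}$,
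\[
 b_t=-\int_\R\sgn(y)\,(W_\gamma(y)-2)\,\frac{\varphi_t'(y)}{\varphi_t(y)^2}\,dy .
\]
By Lemma~\ref{lem:cont}(c), the random evolved profiles at time $t_0$ tend weak-$*$ to $W_\gamma$, and they equal $2$ on a fixed neighborhood of $0$. The continuation avoids $\partial D_\gamma$, so the flow $\varphi_t$ swallows no nonzero real point. Outside that neighborhood, the kernel $\varphi_t'/\varphi_t^2=O(y^{-2})$ therefore depends continuously, in $L^1$, on $t$ and on the increments of the driver. This proves the claim.

Apply Lemma~\ref{lem:tools}(b) conditionally on the past at time $t_0$, with $e=\dot U-b^n$ on $[t_0,\sigma\wedge T]$. By Lemma~\ref{lem:energy} and the claim, $\frac12\int e^2\le I_W(\eta)+o(1)$. Under $\Qq$, the process $U^n-U$ moves as $\sqrt\kappa\widetilde B$, so $\Qq\{\sigma>T\}\to1$. Let $\delta=\delta_n\to0$ slowly. Lemma~\ref{lem:tools}(a) gives a limit $\xi$ of curves $\eta_n\in A_{\delta_n}\cap\{\sigma>T\}$ with $J(\xi)\le J(\gamma)+I_W(\eta)$.

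The trace of $\xi$ contains $\gamma$. The domains of the $\eta_n$ at capacity $T$ converge to $D_{\gamma'}$ in the Carath\'eodory sense. So each point of $\gamma'\setminus\gamma$ is a limit of points of the $\eta_n$. Thus $\xi$ contains $\gamma'$, and since $\xi$ is simple, it extends $\gamma'$.

\emph{2. The whole curve.} Apply Lemma~\ref{lem:push} from the tip of $\gamma$, with $t_1=1-1/j$ and $\delta=1/j$. Then apply Step 1 to the deformed curve up to time $t_1$. We obtain extensions $\xi_j$ of these arcs with $J(\xi_j)\le J(\gamma)+I_W(\eta)+1/j$. By goodness, a subsequence converges in $\X$. The limit contains the trace of $\eta$, so it equals $\eta$. Lower semicontinuity finishes the proof.
\end{proof}

\subsection{Leaving the real axis}

We use the time $s=\log S$, which appears in a deterministic computation in \cite[Section 7.2]{FT}. By \eqref{eq:dq}, along an SLE curve,
\begin{equation}\label{eq:WF}
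 dt=\tfrac12e^{2s}N\,ds,\qquad
 dq=\tfrac12\bigl(w^+(1-q)-w^-q\bigr)ds+\sqrt{\kappa N/2}\;d\beta_s
\end{equation}
for a Brownian motion $\beta$. Hence $N$ has drift $\Gamma-\kappa N/2$ and bracket $\frac\kappa2N(1-4N)\,ds$, where
\begin{equation}\label{eq:Gamma}
 \Gamma=\tfrac12(1-2q)\bigl(w^+(1-q)-w^-q\bigr)\ge\frac m2-4\Lambda N
 \qquad\text{if }w^\pm\in[m,\Lambda].
\end{equation}
To check this inequality, assume by symmetry that $q\le1/2$, and use $(1-2q)(1-q)\ge1-6N$ and $(1-2q)q\le N$. We also use the standard bounds, valid for all $z$ on the curve up to capacity $t$,
\begin{equation}\label{eq:hull}
 V^-\le\Rea z\le V^+,\qquad\Ima z\le2\sqrt t,\qquad S/4\le\max|z|\le2S .
\end{equation}

\begin{lemma}[Entrance]\label{lem:entrance}
If $\lambda<\infty$ and $\eps>0$, there is $\gamma\in\X$ with $J(\gamma)\le\lambda+\eps$ that does not begin with a real segment.
\end{lemma}
\begin{proof}
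\emph{1. A moment bound.} Put $A=4\Lambda+1$, fix $\delta\in(0,1/2)$, and let $K=\lceil\delta/\kappa\rceil\le1/\kappa$. Fix $s$, let $\mathcal F_s$ be the past, and set
\[
 y_j(r)=e^{(A+1)Kr}\,\E[N_{s+r}^j\mid\mathcal F_s],\qquad\nu=N_s+m/2 .
\]
By It\^o's formula and \eqref{eq:Gamma}, $y_1'\ge m/2$ and $y_j'\ge\frac\kappa4j(j-1)y_{j-1}$ for $2\le j\le K$. Induction gives
\[
 y_j(r)\ge\nu(\kappa/4)^{j-1}(j-1)!\,r^j,\qquad0\le r\le1 .
\]
As $K!\ge(K/e)^K$, we get $\E[N_{s+1}^K\mid\mathcal F_s]\ge\nu(c\delta)^K$ with $c=e^{-A-2}/4$. Since $N\le1$,
\begin{equation}\label{eq:lift}
 \Pp\bigl\{N_{s+1}\ge c\delta(\nu/2)^{1/K}\bigm|\mathcal F_s\bigr\}\ge\tfrac\nu2(c\delta)^K .
\end{equation}

\emph{2. Iteration over scales.} Choose $\delta_i\in(0,1/2)$, $i\ge0$, so that the numbers $\eps_i=\delta_i\log(1/(c\delta_i))$ sum to at most $\eps$. Put $c_i=c\delta_ie^{-A}/4$, and let $E^i$ be the event that $N\ge c_i$ on $[-2i-1,-2i]$. Fix $j\ge1$.

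First use \eqref{eq:lift} with $\delta_0$ and $\nu\ge m/2$. With probability at least $e^{-(\lambda+\eps_0+o(1))/\kappa}$, the value $N_{-2j-2}$ exceeds a positive constant independent of $n$.

Next suppose that $N_{-2i-2}$ exceeds any such constant. By \eqref{eq:lift} with $\delta_i$, we have $N_{-2i-1}\ge c\delta_i/2$ with conditional probability at least $e^{-(\eps_i+o(1))/\kappa}$. The event $E^i$ then follows with conditional probability tending to one, because the drift of $N$ is at least $-AN$ and its bracket is $O(\kappa)$. Therefore
\[
 \liminf_n\kappa\log\Pp(E^1\cap\dots\cap E^j)\ge-\lambda-\eps .
\]

Let $j=j_n\to\infty$ slowly, and take the limit curve $\gamma$ from Lemma~\ref{lem:tools}(a). On $E^i$, \eqref{eq:WF} and \eqref{eq:hull} give an initial segment in $\overline{B(0,2e^{-2i})}$ of capacity at least $c_ie^{-4i-2}/2$. The same then holds for $\gamma$, for every $i$. A real segment has capacity zero, so $\gamma$ does not begin with one.
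\end{proof}

\subsection{Identification of the rate}

\begin{proposition}\label{prop:lower}
We have $J\le I_W+\lambda$ on $\X$. Under (ii), $J\le I_W$.
\end{proposition}
\begin{proof}
Let $\eta$ be a flow line of $v$ with $\|v\|^2=I_W(\eta)<\infty$, and let $\delta>0$. Fix $\zeta\in C_c^\infty(B(0,1))$ equal to one near $0$, and put $\zeta_r=\zeta(\cdot/r)$. By Hardy's inequality, $\|\zeta_rv'\|\to0$ as $r\to0$ for every $v'\in\Hs$.

For small $r$, Lemma~\ref{lem:reach} gives a flow line $\gamma$ of $\zeta_rv$ with $J(\gamma)\le\delta$. A short initial segment of $\gamma$ is a flow line of $v$. Lemma~\ref{lem:join} gives a curve $\eta_1$ that starts along $\gamma$, with $d_\X(\eta_1,\eta)\le\delta$ and $I_W(\eta_1)\le I_W(\eta)+\delta$.

Suppose that $\gamma$ does not begin with a real segment. By Corollary~\ref{cor:flow}(b), this is always so under (ii). Then $\eta_1$ and $\gamma$ share an initial segment with tip in $\HH$. Lemma~\ref{lem:continue} gives $J(\eta_1)\le I_W(\eta)+2\delta$.

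Otherwise $\eta_1$ begins with a real segment, and we may assume that $\lambda<\infty$. Take $\gamma'$ from Lemma~\ref{lem:entrance} with $J(\gamma')\le\lambda+\delta$. By Proposition~\ref{prop:upper}, it is a flow line of some $v'$. Let $v_1$ be optimal for $\eta_1$, and put
\[
 v_2=v_1+\zeta_r(v'-v_1).
\]
For small $r$ we have $\|v_2\|^2\le\|v_1\|^2+\delta$ and $\eta_1\cap B(0,r)\subset\R$. Then $v_2-v_1\in\Hs(\HH\setminus\eta_1)$, so $\eta_1$ is a flow line of $v_2$. A short initial segment of $\gamma'$ is also one. Lemmas~\ref{lem:join} and~\ref{lem:continue} give a curve $\eta_2$ with $d_\X(\eta_2,\eta)\le2\delta$ and $J(\eta_2)\le I_W(\eta)+\lambda+4\delta$.

Let $\delta\to0$ and use lower semicontinuity of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under (i) we have $\lambda=0$. So under either hypothesis, Propositions~\ref{prop:upper} and~\ref{prop:lower} show that every subsequential rate equals $I_W$. This gives the LDP along the whole sequence, and it shows that $I_W$ is good.
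\end{proof}

\section{The entrance cost for two force points}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $J$ be a subsequential rate as in Section~\ref{sec:ldp}. We know that $I_W\le J\le I_W+\lambda$. Note also that $\lambda_\pm\le\lambda$.

\emph{1. Stationarity.} Here $w^\pm=W_n^\pm$. By scale invariance, the law of $q_s$ does not depend on $s$, so the drifts of $q$ and $N$ have mean zero. For $q$ this gives
\[
 \E[1-q]=\frac{W_n^-}{W_n^-+W_n^+},\qquad\E[w^+(1-q)]=\E[w^-q]\le m .
\]
Hence $\E|\Gamma|\le m$, and for $N$ it gives $\E N\le2m/\kappa$.

Fix $s_1$, put $s_0=\log\kappa$, and let $\tau$ be the first $s\ge s_0$ with $N_s\ge\kappa$. Optional stopping gives $\kappa\,\Pp\{\tau\le s_1\}\le2m/\kappa+m(s_1-s_0)$. Thus
\begin{equation}\label{eq:tau}
 \limsup_n\kappa\log\Pp\{\tau\le s_1\}\le-\lambda .
\end{equation}
By \eqref{eq:WF}, the capacity at time $\tau\wedge s_1$ is $O(\kappa)$.

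\emph{2. Curves other than $\R_\pm$.} Such a curve $\eta$ has a point in $\HH$. Take $\mu,\delta,\mathcal O$ as in \eqref{eq:nbhd}. If $s_1$ is large and $\mathcal O$ is small, then by \eqref{eq:hull} all curves in $\mathcal O$ have capacity bounded below at time $s_1$. So $\tau\le s_1$ on $\mathcal O$ for large $n$.

Up to time $\tau\wedge s_1$, the bracket of $M(\mu)$ is $O(\kappa^2)$. Hence $\mathcal E\le e^{\delta/\kappa}$ at that time, outside an event of probability at most $e^{-c/\kappa^2}$. Applying the supermartingale property of $\mathcal E$ from time $\tau$, we obtain
\[
 \Pp(\mathcal O)\le\Pp\{\tau\le s_1\}\,
 e^{-[2u_\eta(\mu)-k_\eta(\mu,\mu)-2\delta]/\kappa}+e^{-c/\kappa^2}.
\]
With \eqref{eq:tau} and \eqref{eq:dual}, this gives $J(\eta)\ge I_W(\eta)+\lambda$.

\emph{3. The half-lines.} By symmetry we treat only $\R_+$. Since $P_{\R_+}=0$, its energy is $0$ or $\infty$. There is nothing to prove in the second case, so assume that $I_W(\R_+)=0$. Take $s_1=\log8$ and
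\[
 E_+=\{\tau>s_1,\ q_{s_0}\le\tfrac12\},\qquad E_-=\{\tau>s_1,\ q_{s_0}>\tfrac12\}.
\]
On $E_+$ we have $q\le2\kappa$ throughout $[s_0,s_1]$. As $dV^-=-qe^sds$, it follows that $V^-=O(\kappa)$ at time $s_1$. By \eqref{eq:hull}, the curve stays within $o(1)$ of $\R_+$ until it has reached modulus $2$. So on $E_\pm$ the curve meets $\overline{B(\pm1,1/2)}$, for large $n$.

The inequalities $1-q-2N\le\mathbf 1_{\{q\le1/2\}}\le2(1-q)$ give
\begin{equation}\label{eq:side}
 \frac{W_n^-}{W_n^-+W_n^+}-\frac{4m}\kappa\le\Pp\{q_{s_0}\le\tfrac12\}\le\frac{2W_n^-}{W_n^-+W_n^+}.
\end{equation}
The curves avoiding $\overline{B(-1,1/2)}$ form a neighborhood of $\R_+$ disjoint from $E_-$. So \eqref{eq:tau} and \eqref{eq:side} give $J(\R_+)\ge\lambda_+$.

If $\lambda_+=\lambda$, the reverse bound is already known. If $\lambda_+<\lambda$, the same estimates give $\kappa\log\Pp(E_+)\to-\lambda_+$. Lemma~\ref{lem:tools}(a) then yields a curve that meets $\overline{B(1,1/2)}$ and has $J\le\lambda_+<\lambda$. By Step 2, this curve is $\R_+$.
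\end{proof}

\section{The driving energy}

\begin{proof}[Proof of Theorem~\ref{thm:driving}]
Write $e=\dot U-b$.

\emph{1. The identity.} Lemma~\ref{lem:energy} bounds the right side of \eqref{eq:driving} by $I_W(\eta)$. Conversely, suppose that the right side is finite. By \eqref{eq:hadamard}, \eqref{eq:du} and Lemma~\ref{lem:cont}(a),
\[
 2u_\eta(\mu)-k_\eta(\mu,\mu)=\int_0^T\bigl(-2p_t(\mu)e_t-2p_t(\mu)^2\bigr)dt\le\frac12\int_0^Te_t^2\,dt .
\]
Now use \eqref{eq:dual}.

\emph{2. Positive profiles.} Let $W\ge m>0$ a.e.\ and $I_W(\eta)<\infty$. By Corollary~\ref{cor:flow}(b), $\eta$ visits $\HH$ at arbitrarily small times. Start at such a time, and follow $\eta$ for as long as it stays in $\HH$. Put $a=eS\sqrt N/2$. By Lemma~\ref{lem:energy}, $\int a^2ds=\frac12\int e^2dt\le I_W(\eta)$. By \eqref{eq:dq} and \eqref{eq:Gamma},
\[
 \frac d{ds}\log N\ge\frac m{2N}-4\Lambda-\frac{|a|}{\sqrt N}\ge\frac m{4N}-4\Lambda-\frac{a^2}m .
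\]
The right side is at least $-a^2/m$ when $N\le m/(16\Lambda)$. So $N$ is bounded below along this subarc.

If the subarc ended at a real point, one side of the curve would be cut off from $\infty$ there. By Lemma~\ref{lem:cont}(a), $L$ or $R$ would tend to zero, and so would $N$. Hence the subarc continues to $\infty$, and $\eta$ is interior. Its capacity $\frac12\int e^{2s}N\,ds$ is infinite.

\emph{3. Parametrized curves.} Let $\mathcal Y\subset\X$ be the set of curves whose capacity increases strictly from $0$ to $\infty$. It carries every $\Pp_n$ and contains $\{I_W<\infty\}$, so the LDP restricts to it \cite[Lemma 4.1.5]{DZ}. Suppose that $\eta_j\to\eta$ in $\mathcal Y$, uniformly in parametrizations by $[0,1]$. The capacities converge pointwise on $[0,1)$. Their inverses are increasing homeomorphisms $[0,\infty]\to[0,1]$, so they converge uniformly. Thus the capacity parametrization is continuous on $\mathcal Y$, and the contraction principle applies.
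\end{proof}

\appendix

\section{Continuity in the curve}\label{app:cont}

Run a planar Brownian motion from $z\in\HH\setminus\gamma$, and let $Z$ be the prime end at which it leaves its component $\Omega$. Take $\arg(\cdot-z)\in(-\pi,0)$ at $0$ and on $\R\setminus\gamma$, and continue it along $\gamma$ from $0$. Then, for $v\in C_c^\infty(\HH)$,
\begin{equation}\label{eq:BM}
 \begin{gathered}
 \theta_\gamma(z)=\tfrac\pi2+\E\bigl[\arg(Z-z)+h_\gamma(Z)\bigr],\\
 k_\gamma(z,z')=\tfrac12\E\,G_\HH(Z,z'),\qquad P_\gamma v(z)=\E\,v(Z).
 \end{gathered}
\end{equation}
The last two formulas are standard. The first is a form of the relation between intrinsic and topological winding; compare \cite{BLR}.

To prove it, put $\zeta_0=F^{-1}(z)$. The argument of $(F(\zeta)-F(\zeta_0))/(\zeta-\zeta_0)$ has a continuous branch in $(\zeta,\zeta_0)$ that vanishes when both points lie over $\R\setminus\gamma$. It is bounded and harmonic in $\zeta$, with value $\arg F'(\zeta_0)$ at $\zeta_0$. The mean of $\arg(\zeta-\zeta_0)$ under harmonic measure from $\zeta_0$ is $-\pi/2$. This gives the formula, with $\arg(\cdot-z)$ continued from $\R$ onto $\gamma$ at a near end. That branch agrees with ours, because the part of $\gamma$ up to the near end, closed up along $\R$, does not wind around $z$.

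\begin{proof}[Proof of Lemma~\ref{lem:cont}]
(a) Fix $t$. The Brownian path almost surely avoids $\eta(t)$. So for $t'$ near $t$, it has the same exit point and side for $\eta[0,t']$ as for $\eta[0,t]$. Use bounded convergence in \eqref{eq:BM}.

(b) Parametrize the curves so that they converge uniformly. Suppose that $z$ lies to the right of $\eta$, and hence of $\eta_n$ for large $n$. Use one Brownian path for all curves. By the Beurling estimate, the exit points $Z_n$ converge to $Z$ in probability. Along a subsequence they converge almost surely.

If $Z\in\R\setminus\eta$, then $Z_n=Z$ eventually. The law of $Z$ has a density on $\R\setminus\eta$, so weak-$*$ convergence handles the term involving $W_n$. Otherwise, almost surely, $Z=\eta(t)\notin\R_+$. Then $Z_n=\eta_n(t_n)$ eventually, on the right side of $\eta_n$, and $t_n\to t$ because $\eta$ is injective. So the branches of the argument converge. These branches are uniformly bounded, since they vary by a bounded amount on the part of $\overline\HH$ outside a large disk.

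Bounded convergence now proves (b) for smooth $v$. The bound $|P_\gamma v(z)|^2\le k_\gamma(z,z)\|v\|^2$ extends it to all $v\in\Hs$.

(c) By the kernel theorem and reflection, $g_n\to g$ locally uniformly in $D_\gamma$ and near its two bordering half-lines. By the Beurling estimate, $g_n$ maps paths of small diameter in a bounded part of $D_{\gamma_n}$ to sets of small diameter, uniformly in $n$.

Take a prime end of $D_\gamma$ on $\gamma$, and a short path in $D_\gamma$ ending there. Prolong the path by a short segment if necessary, and stop it when it leaves $D_{\gamma_n}$. This gives a prime end of $D_{\gamma_n}$ at a nearby point, whose image is close to that of the given prime end.

For the tip, the new prime end lies on a short final segment of $\gamma_n$. The image of that segment is a short interval containing $U_n$, so $U_n\to U$. For a prime end on the right side of $\gamma$, the new one lies off $\R_+$, so its image is at most $V_n^+$. Hence $\liminf V_n^+\ge V^+$. Convergence on the right half-line gives $\limsup V_n^+\le V^+$. The point $V^-$ is treated symmetrically.

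Finally, $f_n^{-1}\to f^{-1}$ in $C^1$ on compact subsets of $\R\setminus[-L,R]$. This gives the weak-$*$ convergence of the evolved profiles.
\end{proof}

\section{Removable boundary points}

The following lemma is a local variant of \cite[Lemma B.1]{FT}.

\begin{lemma}\label{lem:remove}
Let $\psi$ be harmonic in $\HH$ with $|\nabla\psi(\zeta)|\le C/\Ima\zeta$. If $\psi$ extends continuously by zero to $(-r,r)\setminus\{0\}$, then it extends harmonically across $(-r,r)$, with value zero there.
\end{lemma}
\begin{proof}
Near $0$ we have $|\psi(\zeta)|=O(\log(1/\Ima\zeta))$. So the odd reflection of $\psi$ is harmonic and square integrable in a punctured disk. In its expansion $\sum_{j\ge1}(a_j|\zeta|^j+b_j|\zeta|^{-j})\sin(j\arg\zeta)$, square integrability forces $b_j=0$ for all $j$.
\end{proof}

The gradient bound holds for bounded harmonic functions and for harmonic functions of finite Dirichlet integral. By Koebe's distortion theorem, it also holds for $\arg F'$ when $F$ is conformal. It is invariant under automorphisms of $\HH$. Each function to which we applied the lemma is a sum of terms of these three kinds.

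\end{document}
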